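\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vol}{{\rm vol}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The spectrum of $-4\Delta+R$ with conical singularities]{A short proof of the Dai--Wang theorem on Perelman's $\lambda$-functional with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai and Wang proved that on a compact $n$-manifold with isolated conical singularities the operator $-4\Delta+R$ is semi-bounded, with discrete spectrum and a simple first eigenvalue, if the cross sections have scalar curvature greater than $n-2$. We prove this by completing one square on the whole manifold, which replaces $R$ by a potential tending to $+\infty$ at the singular points. We also give a short derivation of their asymptotics for the eigenfunctions.
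\end{abstract}

\maketitle

\section{Introduction}

\noindent On a closed Riemannian manifold $(M,g)$, Perelman \cite{Per02} defined $\lambda(g)$ as the infimum of
\begin{equation}\label{F}
\F(u)=\int_{M}(4|\nabla u|^{2}+R_{g}u^{2})\,d\vol_{g}
\end{equation}
over functions of unit $L^{2}$ norm, where $R_{g}$ is the scalar curvature. It is the first eigenvalue of $L=-4\Delta_{g}+R_{g}$. If $M$ has a finite set $S$ of conical singularities (see \S\ref{Setting}), then $R_{g}$ can tend to $-\infty$ like $-r^{-2}$, where $r$ is the distance to $S$, and a first eigenvalue need not exist. The purpose of this paper is to give a simple proof of the following theorem of Dai and Wang \cite[Theorem 1.1]{DW18}.

\begin{thm}\label{Main1}
Let $(M^{n},g)$, $n\geq3$, be compact with isolated conical singularities, and suppose that the cross sections satisfy $R_{h_{0}}>n-2$. Then $L$ is bounded below on $C^{\infty}_{0}(M\setminus S)$. Its Friedrichs extension has discrete spectrum
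$$\lambda_{1}<\lambda_{2}\leq\lambda_{3}\leq\cdots\rightarrow+\infty,$$
listed with multiplicity, and $L^{2}(M)$ has an orthonormal basis of eigenfunctions.
\end{thm}

The proof in \cite[\S\S3--6]{DW18}, modeled on work of Botvinnik and Preston \cite{BP03}, starts on the exact cone. One expansion in eigenfunctions of the cross section gives a compact embedding of a weighted Sobolev space. A second expansion and Hardy's inequality give a lower bound for $L$. These results are transferred to the asymptotic cone, the lower bound is patched to the rest of $M$ by a partition of unity, and $\lambda_{1}<\lambda_{2}$ is deduced from a nodal domain theorem. The later proof in \cite{DW22}, which allows non-isolated singularities, also passes through a weighted embedding theorem, a Hardy estimate for the model metric, and a transfer to $M$.

There are several related results. Ozuch \cite{Ozu17} proved semi-boundedness when $\lambda(h_{0})>n-2$, and showed that it fails when $\lambda(h_{0})<n-2$. Prandi, Rizzi and Seri \cite{PRS16} used an effective potential to prove essential self-adjointness and discreteness of the spectrum on incomplete manifolds; for $L$ on an exact cone their criterion requires $R_{h_{0}}\geq n+2$. Sturm \cite{Stu24} obtained global Hardy inequalities from positive supersolutions when the conical neighborhoods are exact warped products.

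We work on $(M,g)$ from the start. For every smooth vector field $X$ on $M\setminus S$ and every $u\in C^{\infty}_{0}(M\setminus S)$,
\begin{equation}\label{Square}
\F(u)=\int_{M}\big(|2\nabla u+uX|^{2}+Wu^{2}\big)\,d\vol_{g},\qquad W=R_{g}+2\dv X-|X|^{2}.
\end{equation}
We write down a field for which $r^{2}W\rightarrow R_{h_{0}}-(n-2)$ at $S$. Then $W\rightarrow+\infty$, so $L$ is bounded below and functions of bounded energy have little mass near $S$. The ordinary Rellich theorem does the rest. No separation of variables, estimate on the model cone, transfer argument or patching is needed.

The tools are classical. Completing the square as in \eqref{Square} is a standard route to Hardy inequalities and goes back to Jacobi; see \cite[\S3]{Dav98} and \cite{HY21}. For $X=\nabla f$, the function $W$ is the modified scalar curvature of \cite{Per02}. That a potential tending to $+\infty$ gives discrete spectrum is due to Friedrichs \cite{Fri34}; see \cite{Bai79} for related criteria on manifolds. We prove $\lambda_{1}<\lambda_{2}$ by the usual argument with $|u|$. What we add is the choice of $X$. We multiply the Hardy field $(n-2)r^{-1}\partial_{r}$ by the ratio of the model volume form to the actual one. Its divergence is then known exactly and contains no derivative of the metric.

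The same estimate leads quickly to the second main result of Dai and Wang \cite[Theorem 1.4]{DW18}, in a slightly sharper form.

\begin{thm}\label{Main2}
In the situation of Theorem \ref{Main1}, suppose also that
\begin{equation}\label{C1}
r|\partial_{r}h_{r}|_{h_{0}}+|\nabla^{h_{0}}h_{r}|_{h_{0}}\leq C
\end{equation}
near $S$. Then every eigenfunction $u$ satisfies
\begin{equation}\label{Order}
|\nabla^{i}u|=o(r^{-\frac{n-2}{2}-i})\quad\text{as } r\rightarrow0,\qquad i=0,1.
\end{equation}
At a cone-like singularity there are constants $a_{j,l}$ such that
\begin{equation}\label{Expansion}
u\sim\sum_{j=1}^{\infty}\sum_{l=0}^{\infty}a_{j,l}\,r^{s_{j}+2l}\psi_{j},\qquad s_{j}=-\frac{n-2}{2}+\frac{\sqrt{\mu_{j}-(n-2)}}{2}.
\end{equation}
Here $\{\psi_{j}\}$ is an orthonormal basis of eigenfunctions of $-4\Delta_{h_{0}}+R_{h_{0}}$ on the cross section, with eigenvalues $\mu_{1}\leq\mu_{2}\leq\cdots$.
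\end{thm}

\begin{remark}
In \cite{DW18} it is assumed that $r^{i}|\nabla^{i+1}(h_{r}-h_{0})|$ is bounded for $0\leq i\leq\frac{n}{2}+2$. The case $i=0$ already implies \eqref{C1}. The expansion stated there also allows logarithms, odd shifts of the exponents, and the negative square root. By \eqref{Expansion}, none of these is needed.
\end{remark}

\section{Manifolds with isolated conical singularities}\label{Setting}

\noindent In this section we fix the hypotheses and notation. All singular points are treated together, by letting $N$ be the disjoint union of their cross sections.

\begin{defn}\label{Conical}
Let $M$ be a compact metric space and $S\subset M$ a finite set. Suppose that $M_{0}=M\setminus S$ is a connected smooth $n$-manifold whose distance is induced by a smooth Riemannian metric $g$. We say that $(M,g)$ has \emph{isolated conical singularities} if a punctured neighborhood of $S$ is isometric to
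$$\big((0,\epsilon)\times N,\ dr^{2}+r^{2}h_{r}\big),$$
where $N$ is a closed manifold, $r$ is the distance to $S$, and, for a smooth metric $h_{0}$ on $N$,
\begin{equation}\label{Hyp}
h_{r}\rightarrow h_{0},\qquad r^{2}R_{g}\rightarrow R_{h_{0}}-(n-1)(n-2)
\end{equation}
uniformly on $N$ as $r\rightarrow0$. A singularity is \emph{cone-like} if $h_{r}=h_{0}$ near it.
\end{defn}

\begin{remark}
Dai and Wang write the hypothesis as $h_{r}=h_{0}+o(r^{\alpha})$ with $\alpha>0$, and their proof takes it to include the second limit in \eqref{Hyp}, with error $o(r^{\alpha})$ \cite[(5.1)]{DW18}. So \eqref{Hyp} asks for less than they use. The second limit is an equality on an exact cone, and by scaling it holds whenever $h_{r}-h_{0}$ tends to zero together with its first two derivatives along $r\partial_{r}$ and $N$. It cannot simply be omitted, as Remark \ref{Example} shows.
\end{remark}

After decreasing $\epsilon$, we extend $r$ to a smooth function $M_{0}\rightarrow(0,1]$. For small $\rho>0$, the set $\{r\geq\rho\}$ is a compact manifold with smooth boundary. Functions are real valued, and integrals are over $M_{0}$ with respect to $d\vol_{g}$ unless indicated otherwise.

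\section{Spectrum of $-4\Delta+R$ on manifolds with isolated conical singularities}

\noindent In this section we prove Theorem \ref{Main1}. The geometry enters only through the following estimate.

\begin{lem}\label{Key}
If $R_{h_{0}}>n-2$, there are constants $A,c>0$ such that
\begin{equation}\label{Coercive}
\F(u)+A\int u^{2}\geq c\int\Big(|\nabla u|^{2}+\frac{u^{2}}{r^{2}}\Big)\qquad\text{for all } u\in C^{\infty}_{0}(M_{0}).
\end{equation}
\end{lem}

\begin{proof}
The identity \eqref{Square} follows by expanding the square, since
$$\int4u\langle\nabla u,X\rangle=2\int\langle\nabla u^{2},X\rangle=-2\int u^{2}\dv X.$$
Near $S$ put $J=d\vol_{h_{0}}/d\vol_{h_{r}}$, so that $d\vol_{g}=J^{-1}r^{n-1}dr\,d\vol_{h_{0}}$ and $J\rightarrow1$ uniformly as $r\rightarrow0$. Let $X$ be any smooth vector field on $M_{0}$ with
$$X=\frac{(n-2)J}{r}\,\partial_{r}\qquad\text{near } S.$$
There we have
$$\dv X=\frac{J}{r^{n-1}}\,\partial_{r}\big((n-2)r^{n-2}\big)=\frac{(n-2)^{2}J}{r^{2}},\qquad|X|^{2}=\frac{(n-2)^{2}J^{2}}{r^{2}}.$$
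Hence, by \eqref{Hyp},
\begin{equation}\label{Limit}
r^{2}W=r^{2}R_{g}+(n-2)^{2}(2J-J^{2})\longrightarrow R_{h_{0}}-(n-2)>0
\end{equation}
uniformly on $N$. Thus $W\geq\delta r^{-2}$ outside a compact subset of $M_{0}$, for some $\delta>0$, and for large $A$ we have $W+A\geq\delta r^{-2}$ everywhere. Now \eqref{Square} gives
$$\F(u)+A\int u^{2}\geq\int|2\nabla u+uX|^{2}+\delta\int\frac{u^{2}}{r^{2}}.$$
This implies \eqref{Coercive}, because $2|\nabla u|^{2}\leq|2\nabla u+uX|^{2}+|X|^{2}u^{2}$ and $r|X|$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Since $(Lu,u)_{L^{2}}=\F(u)$, Lemma \ref{Key} shows that $L$ is bounded below. Let $\cH\subset L^{2}(M)$ be the form domain of its Friedrichs extension, that is, the completion of $C^{\infty}_{0}(M_{0})$ in the norm $\|u\|^{2}_{\cH}=\F(u)+A\int u^{2}$. By continuity, \eqref{Coercive} holds on $\cH$.

Let $\{u_{k}\}$ be bounded in $\cH$. By \eqref{Coercive}, it is bounded in $W^{1,2}(M_{0})$, and
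$$\int_{\{r<\rho\}}u_{k}^{2}\leq\rho^{2}\int\frac{u_{k}^{2}}{r^{2}}\leq C\rho^{2}$$
with $C$ independent of $k$ and $\rho$. By Rellich's theorem and a diagonal argument, a subsequence converges in $L^{2}(\{r\geq\rho\})$ for every $\rho>0$. By the last inequality it converges in $L^{2}(M)$. So the inclusion $\cH\subset L^{2}(M)$ is compact, and the Friedrichs extension has compact resolvent. The spectral theorem now gives every assertion except $\lambda_{1}<\lambda_{2}$. It also shows that the eigenfunctions for $\lambda_{1}$ are exactly the minimizers of $\|u\|_{\cH}/\|u\|_{L^{2}}$ on $\cH\setminus\{0\}$. All eigenfunctions are smooth on $M_{0}$ by interior regularity.

Let $u$ be such a minimizer, and take $u_{k}\in C^{\infty}_{0}(M_{0})$ with $u_{k}\rightarrow u$ in $\cH$. Each $|u_{k}|$ is Lipschitz with compact support, so it lies in $\cH$, and it has the same norm as $u_{k}$. Since $|u_{k}|\rightarrow|u|$ in $L^{2}$, weak compactness gives $|u|\in\cH$ and $\||u|\|_{\cH}\leq\|u\|_{\cH}$. Thus $|u|$ is also a minimizer, hence a smooth nonnegative solution of $Lv=\lambda_{1}v$. As $M_{0}$ is connected, the strong maximum principle gives $|u|>0$ on $M_{0}$. Evaluation at a point of $M_{0}$ is therefore injective on the first eigenspace, which must have dimension one.
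\end{proof}

The next two remarks concern the hypotheses and are not used in any proof.

\begin{remark}
The argument needs only that $r|X|$ is bounded and that the limit in \eqref{Limit} is positive. Replacing $R_{g}$ by $4\kappa R_{g}$, we obtain Theorem \ref{Main1} for $-\Delta_{g}+\kappa R_{g}$ whenever
$$4\kappa\big(R_{h_{0}}-(n-1)(n-2)\big)+(n-2)^{2}>0.$$
For $\kappa>0$ this is the condition of \cite[Remark 1.3]{DW18}. We may also add $-2Jr^{-2}\nabla^{h_{0}}\log\psi$ to $X$, where on each component of $N$ the function $\psi$ is a positive first eigenfunction of $-4\Delta_{h_{0}}+R_{h_{0}}$. The limit in \eqref{Limit} becomes
$$R_{h_{0}}-\frac{4\Delta_{h_{0}}\psi}{\psi}-(n-2)=\lambda(h_{0})-(n-2).$$
So all of Theorem \ref{Main1} holds under Ozuch's condition $\lambda(h_{0})>n-2$.
\end{remark}

\begin{remark}\label{Example}
If $h_{r}=h_{0}+o(r^{\alpha})$ is required only in $C^{0}$, then $L$ need not be bounded below. Let $(N,h_{0})$ be the unit sphere, and near the singular point let $g=dr^{2}+a(r)^{2}h_{0}$ with $a=r+r^{3}\sin(r^{-3})$. Then $h_{r}=h_{0}+O(r^{2})$ and $R_{h_{0}}>n-2$. We have
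$$R_{g}=(n-1)(n-2)\frac{1-(a')^{2}}{a^{2}}-2(n-1)\frac{a''}{a}.$$
For $u=a^{-\frac{n-1}{2}}\phi(r)$ with $\phi\in C^{\infty}_{0}((0,\epsilon))$, an integration by parts gives
$$\frac{\F(u)}{\|u\|^{2}_{L^{2}}}=\frac{\int\big[4(\phi')^{2}+(n-1)\big(n-2-(a')^{2}\big)a^{-2}\phi^{2}\big]dr}{\int\phi^{2}dr}.$$
Take $\phi(r)=\eta(r/\rho)$ with $0\neq\eta\in C^{\infty}_{0}((1,2))$, and let $\rho\rightarrow0$. The positive terms contribute $O(\rho^{-2})$. Since $a'=-3r^{-1}\cos(r^{-3})+O(1)$, the Riemann--Lebesgue lemma shows that the term with $(a')^{2}$ is asymptotic to a negative multiple of $\rho^{-4}$. So the quotient tends to $-\infty$.
\end{remark}

\section{Asymptotic behavior of eigenfunctions of $-4\Delta+R$}

\noindent In this section we prove Theorem \ref{Main2}. The two ideas, rescaling annuli as in \cite{Bar86} and separating variables on an exact cone, are those of \cite[\S\S7--8]{DW18}. Here one interior estimate replaces both the weighted bootstrapping and the pointwise summation of the series, and one power series covers all signs of the eigenvalue.

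\begin{lem}\label{Interior}
Assume \eqref{C1}, and let $v$ be a smooth solution of $Lv=\lambda v$ on $(0,\epsilon)\times N$. Then for $i=0,1$ and all small $\rho$,
$$\sup_{\{r=\rho\}}|\nabla^{i}v|\leq C_{i}\,\rho^{-\frac{n}{2}-i}\,\|v\|_{L^{2}(\{\rho/2<r<2\rho\})},$$
with $C_{i}$ independent of $\rho$. If $h_{r}=h_{0}$, this holds for every $i\geq0$.
\end{lem}

\begin{proof}
Put $t=r/\rho$ and $g_{\rho}=\rho^{-2}g=dt^{2}+t^{2}h_{\rho t}$. On the fixed manifold $(\frac{1}{2},2)\times N$ the equation reads
$$-4\Delta_{g_{\rho}}v+\rho^{2}(R_{g}-\lambda)v=0.$$
By \eqref{Hyp} and \eqref{C1}, the ellipticity constants, the $C^{1}$ norm of $g_{\rho}$ and the zeroth order coefficient are bounded independently of $\rho$. The standard interior estimates \cite[Theorems 8.17 and 8.32]{GT01} therefore bound $|v|+|dv|$ on $\{t=1\}$ by a fixed multiple of the $L^{2}$ norm of $v$ on $(\frac{1}{2},2)\times N$. If $h_{r}=h_{0}$, the coefficients are bounded in every $C^{k}$, so all derivatives are bounded in the same way. Scaling back to $g$ gives the claim.
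\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $u$ be an eigenfunction with eigenvalue $\lambda$. Since $u\in\cH$, \eqref{Coercive} gives $u/r\in L^{2}(M)$. Hence
$$\|u\|_{L^{2}(\{r<2\rho\})}\leq2\rho\,\|u/r\|_{L^{2}(\{r<2\rho\})}=o(\rho),$$
and \eqref{Order} follows from Lemma \ref{Interior}.

Now consider a cone-like singularity, and let $N$ denote its cross section. Put $\nu_{j}=\frac{1}{2}\sqrt{\mu_{j}-(n-2)}$, which is positive because $\mu_{j}\geq\min R_{h_{0}}>n-2$. The coefficient $u_{j}(r)=\int_{N}u(r,\cdot)\psi_{j}\,d\vol_{h_{0}}$ satisfies
$$u_{j}''+\frac{n-1}{r}u_{j}'+\frac{1}{4}\Big(\lambda-\frac{\mu_{j}-(n-1)(n-2)}{r^{2}}\Big)u_{j}=0,$$
which says that $L(u_{j}\psi_{j})=\lambda u_{j}\psi_{j}$. Substitution shows that one solution of this ODE is $y_{j}=r^{s_{j}}F_{j}(r)$, where
$$F_{j}(r)=1+\sum_{l=1}^{\infty}\frac{(-\lambda r^{2}/16)^{l}}{l!\,(\nu_{j}+1)\cdots(\nu_{j}+l)}.$$
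Since $|F_{j}(r)-1|\leq e^{|\lambda|r^{2}/16}-1$, there is $r_{0}\in(0,\epsilon)$ such that $\frac{1}{2}\leq F_{j}\leq\frac{3}{2}$ on $(0,r_{0}]$ for all $j$. A second solution is $y_{j}(r)\int_{r}^{r_{0}}y_{j}(t)^{-2}t^{1-n}dt$, which is comparable to $r^{-\frac{n-2}{2}-\nu_{j}}$ near $0$. It cannot occur in $u_{j}$, because $u/r\in L^{2}$ forces $\int_{0}^{r_{0}}u_{j}^{2}r^{n-3}dr<\infty$. Thus $u_{j}=a_{j}r^{s_{j}}F_{j}$ for a constant $a_{j}$, and
$$|u_{j}(r)|\leq3(r/r_{0})^{s_{j}}|u_{j}(r_{0})|\qquad\text{for } r\leq r_{0}.$$

For each $m$, the remainder $v_{m}=u-\sum_{j<m}a_{j}r^{s_{j}}F_{j}\psi_{j}$ solves $Lv_{m}=\lambda v_{m}$. By Parseval's identity,
$$\|v_{m}(r,\cdot)\|_{L^{2}(N)}\leq3(r/r_{0})^{s_{m}}\|u(r_{0},\cdot)\|_{L^{2}(N)}\qquad\text{for } r\leq r_{0}.$$
Lemma \ref{Interior} then gives $|\nabla^{i}v_{m}|=O(r^{s_{m}-i})$ for every $i$. Since $s_{m}\rightarrow+\infty$ and each $F_{j}$ is a convergent power series in $r^{2}$, this proves \eqref{Expansion}, and shows that the expansion may be differentiated term by term.
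\end{proof}

\begin{thebibliography}{XXXXX9}

\bibitem[Bai79]{Bai79} Baider, A.: Noncompact Riemannian manifolds with discrete spectra. J. Differential Geom. \textbf{14}, 41--57 (1979)

\bibitem[Bar86]{Bar86} Bartnik, R.: The mass of an asymptotically flat manifold. Comm. Pure Appl. Math. \textbf{39}, 661--693 (1986)

\bibitem[BP03]{BP03} Botvinnik, B., Preston, S.: Conformal Laplacian and conical singularities. In: High-Dimensional Manifold Topology, World Scientific (2003), arXiv:math/0201058

\bibitem[Dav98]{Dav98} Davies, E. B.: A review of Hardy inequalities. arXiv:math/9809159 (1998)

\bibitem[DW18]{DW18} Dai, X., Wang, C.: Perelman's $\lambda$-functional on manifolds with conical singularities. J. Geom. Anal. \textbf{28} (2018). Numbering follows arXiv:1708.03937

\bibitem[DW22]{DW22} Dai, X., Wang, C.: Perelman's functionals on manifolds with non-isolated conical singularities. arXiv:2208.08776 (2022)

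\bibitem[Fri34]{Fri34} Friedrichs, K.: Spektraltheorie halbbeschr\"ankter Operatoren und Anwendung auf die Spektralzerlegung von Differentialoperatoren. Math. Ann. \textbf{109}, 465--487, 685--713 (1934)

\bibitem[GT01]{GT01} Gilbarg, D., Trudinger, N. S.: Elliptic Partial Differential Equations of Second Order. Classics in Mathematics, Springer-Verlag, Berlin (2001)

\bibitem[HY21]{HY21} Huang, X., Ye, D.: First order Hardy inequalities revisited. arXiv:2109.05471 (2021)

\bibitem[Ozu17]{Ozu17} Ozuch, T.: Perelman's functionals on cones and construction of type III Ricci flows coming out of cones. arXiv:1707.06102 (2017)

\bibitem[Per02]{Per02} Perelman, G.: The entropy formula for the Ricci flow and its geometric applications. arXiv:math/0211159 (2002)

\bibitem[PRS16]{PRS16} Prandi, D., Rizzi, L., Seri, M.: Quantum confinement on non-complete Riemannian manifolds. arXiv:1609.01724 (2016)

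\bibitem[Stu24]{Stu24} Sturm, K.-T.: Bakry-\'Emery, Hardy, and spectral gap estimates on manifolds with conical singularities. arXiv:2405.10734 (2024)

\end{thebibliography}

\end{document}
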